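\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\SW}{\mathrm{SW}}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\dirac}{\partial\mkern-9.5mu/}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{fact*}{Fact}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Gluing Seiberg-Witten Monopoles by Green's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Safari's gluing theorem for Seiberg-Witten
monopoles. The four-manifold is split along a three-manifold whose
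unperturbed moduli space is Kuranishi-smooth, possibly of positive
dimension, and the limiting maps are assumed transversal. The linear
analysis reduces to one inequality for the adjoint of the linearized
equations. We obtain it by integrating by parts against the tangent
vectors to the moduli spaces of the two pieces.
\end{abstract}

\tableofcontents

\section{Introduction}

Since the early days of Seiberg-Witten theory, its invariants have been
studied by cutting a four-manifold along a three-manifold and stretching
the neck. This is how the Thom conjecture was proved in \cite{km1} and how
the product formula of \cite{mst} was obtained. Behind a product formula
stands a gluing theorem, which builds a monopole on the whole manifold out
of monopoles on the two parts.

Let $Y$ be a closed, connected, oriented three-manifold separating a
closed, oriented four-manifold. Attach half-infinite cylinders to the two
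sides to obtain $X^+$ and $X^-$, and write $X_\ell$ for the closed
manifold with a neck of length $2\ell$. A finite-energy monopole on
$X^\pm$ tends along the end to a monopole on $Y$. Safari \cite{s} proved
that two regular monopoles with a common irreducible limit can be glued,
provided that the moduli space of $Y$ is Kuranishi-smooth and the limiting
maps are transversal. That moduli space may have positive dimension. The
Hessian of the Chern-Simons-Dirac functional then has a kernel, and the
problem is to control this kernel along the neck.

We know of three methods for doing so. The proof in \cite{s}, adapted from
work of Morgan and Mrowka on instantons, splices parametrices from $X^+$,
$X^-$ and $\bbR\times Y$ in weighted norms. It constructs a projection
onto a copy of the obstruction space of the cylinder, inverts the
linearization separately on the kernel and on the image of this
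projection, and combines the results. Kronheimer and Mrowka
\cite[\S\S18--19]{km2}, whose method was extended to the Morse-Bott case
by Lin \cite[Ch.~2]{lin}, parametrize the solutions on a finite cylinder
by spectral boundary values, prove convergence as the cylinder lengthens,
and take fiber products of Hilbert manifolds. Nicolaescu
\cite[\S4.5]{n1} fixes a gauge and uses the theorem of Cappell, Lee and
Miller \cite{clm} on small eigenvalues, in the form given in \cite{n2}.
The last two methods also describe the image of the gluing map. This is
not part of the theorem of \cite{s}, and we do not discuss it.

The third method is the closest to ours. In particular, right inverses of
norm $O(\ell)$ for Dirac-type operators on long necks are already obtained
in \cite{n2}, following Chen \cite{c}; see \cite{la} for more general
operators. The argument of \cite{n2} expands in eigenfunctions on $Y$ and
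passes to a limit in an extended $L^2$ space. To apply it to monopoles,
one must then express the extended kernels of the gauge-fixed operator and
its adjoint, and their limiting values, in terms of the deformation
complex.

Here we go directly from the hypotheses to the $O(\ell)$ bound, with no
parametrix, spectral decomposition, boundary value problem or gauge fixing
on $X_\ell$. Apart from textbook elliptic theory and gauge theory, we
quote only the local description of the moduli spaces of $X^\pm$. It is
needed to state the theorem, and is presupposed in \cite{s} as well.

The argument runs as follows. Join two monopoles $\xi^\pm$ with a cut-off
function to form a configuration $\tilde\xi_\ell$ on $X_\ell$, and let $D$
be the linearization of the equations there. We show that
\begin{equation}\label{eq:main}
  \|\zeta\|\le C\ell\,\|D^*\zeta\|
\end{equation}
in the ordinary $L^2$ norms. A tangent vector $v$ to the moduli space of
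$X^+$ or $X^-$ solves the linearized equations. Since each slice
$\{t\}\times Y$ of the neck is a boundary, Green's formula bounds
$\ip{\zeta(t)}{v(t)}$ in terms of $D^*\zeta$, up to a small error.
Transversality says that the limits of these vectors $v$ span the kernel
of the Hessian modulo gauge. So the kernel is controlled on every slice,
and one can proceed as if the Hessian were invertible. Once
\eqref{eq:main} is known, a contraction corrects $\tilde\xi_\ell$ to a
monopole, because its error is exponentially small.

Several of the tools are borrowed. Seeking the correction in $\Img D^*$
and bounding $DD^*$ from below is Taubes' idea \cite{t}. The use of
Green's formula to pair limiting values of solutions goes back to
\cite{aps}. Truncated exponential weights are Agmon's \cite{a}, and
arguing by contradiction along a sequence of necks is standard (it is done
in \cite{n2}, for example). Our contribution is to apply Green's formula
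to an arbitrary section, on every slice of the finite neck, in place of
the linear gluing theory.

To state the theorem, let $\M^{irr}(Y)$ be the moduli space of irreducible
monopoles on $Y$. Let $\M^*(X^\pm)$ be that of regular finite-energy
monopoles on $X^\pm$ with irreducible limit, and let $\N$ be the fiber
product of the limiting maps $\partial_\pm:\M^*(X^\pm)\to\M^{irr}(Y)$. We
write $\|\cdot\|_k$ for the $L^2_k$ norm.

\begin{thm*}
Suppose that $\M^{irr}(Y)$ is Kuranishi-smooth and that $\partial_+$ and
$\partial_-$ are transversal. Let $U\subset\N$ be any open set with
compact closure, for instance $\N$ itself if it is compact. Then there are
$L_0,C,\kappa>0$ with the following property. For every $\ell\ge4L_0$ and
every $([\xi^+],[\xi^-])\in U$, there is exactly one $u\in\Img D^*$ with
$\|u\|_3\le\ell^{-3}$ such that $\xi_\ell=\tilde\xi_\ell+u$ is a monopole
on $X_\ell$. This monopole is smooth, irreducible and regular, and
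\[
  \|\xi_\ell-\tilde\xi_\ell\|_3\le C\ell^2e^{-\kappa\ell}.
\]
The assignment $([\xi^+],[\xi^-])\mapsto[\xi_\ell]$ is a well-defined
smooth map $U\to\M(X_\ell)$.
\end{thm*}

The scheme is canonical: the only choice in it is one cut-off function on
$\bbR$, and the maps for different sets $U$ agree wherever both are
defined. The statement in \cite{s} does not mention $U$. Its proof,
however, first fixes the pair of monopoles and then chooses $L_0$ in terms
of the norms of right inverses attached to that pair. We have made this
dependence explicit. For non-compact $\N$ every pair is glued, but we do
not claim that one $L_0$ serves for all pairs; Remark~\ref{rem:breaking}
explains why this cannot be expected.

\section{Rudiments}\label{sec:rudiments}

We use the conventions of \cite[\S4]{km2}, which differ from those of
\cite{s} only in normalization. A configuration $\xi=(A,\Psi)$ on a
four-manifold consists of a Spin$^c$ connection and a section of $S^+$. A
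map $g$ to $S^1$ acts by $g\cdot\xi=(A-g^{-1}dg,\,g\Psi)$. Monopoles are
the zeros of the equivariant map
\[
  \SW(A,\Psi)=\bigl(\tfrac12\rho(F^+_{A^t})-(\Psi\Psi^*)_0,\
  \dirac_A\Psi\bigr),
\]
where $A^t$ is the determinant connection and $\rho$ is Clifford
multiplication. This map is quadratic. If $D_\xi$ is its derivative at
$\xi$, then
\begin{equation}\label{eq:quadratic}
  \SW(\xi+u)=\SW(\xi)+D_\xi u+Q(u,u),\qquad
  D_{\xi+u}=D_\xi+2Q(u,\cdot),
\end{equation}
for a parallel, symmetric, bilinear bundle map $Q$. The principal part of
$D_\xi$ is $d^+\oplus\dirac_A$, whose symbol is surjective. Hence the
formal adjoint $D_\xi^*$ has injective symbol, and $D_\xi D_\xi^*$ is
elliptic. A monopole on a closed manifold is \emph{regular} if $D_\xi$ is
onto.

On $Y$, the configurations form an affine space over the sections of
$W=iT^*Y\oplus S$, and the monopoles are the critical points of the
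Chern-Simons-Dirac functional $\mathrm{CSD}$. At $\eta=(B,\Phi)$, let
$H_\eta$ be the Hessian of $\mathrm{CSD}$, and let $G_\eta c=(-dc,c\Phi)$
be the linearized gauge action. The operator $H_\eta$ is symmetric with
principal part $*d\oplus\dirac_B$, so the pair $(H_\eta,G_\eta^*)$ has
injective symbol. If $\eta$ is irreducible, that is $\Phi\not\equiv0$, its
stabilizer is trivial. \emph{Kuranishi-smoothness}, which we assume from
now on, is the vanishing of the Kuranishi maps. It makes $\M^{irr}(Y)$ a
manifold with
\begin{equation}\label{eq:tangent}
  T_{[\eta]}\M^{irr}(Y)=\Ker H_\eta/\Img G_\eta .
\end{equation}

A configuration on $\bbR\times Y$ has the form $\gamma(t)+c\,dt$, where
$\gamma$ is a path of configurations on $Y$. It is \emph{temporal} if
$c=0$. The target bundle of $\SW$ can be identified with $W$ so that
\[
  \SW(\gamma+c\,dt)=\dot\gamma+\operatorname{grad}\mathrm{CSD}(\gamma)
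  +G_\gamma c .
\]
On each of the two summands, the identification is a constant multiple of
an isometry. We rescale the fiber metric of the target, on all our
four-manifolds, to make it an isometry. At a constant path $\eta$ we then
have
\begin{equation}\label{eq:cylinder}
  D_\eta(w+c\,dt)=\dot w+H_\eta w+G_\eta c,\qquad
  D_\eta^*\zeta=-\dot\zeta+H_\eta\zeta+(G_\eta^*\zeta)\,dt .
\end{equation}
All inner products are real. Unmarked norms are four-dimensional $L^2$
norms, and a subscript $Y$ refers to $L^2(Y)$.

Now let $Z$ be the union of a compact piece and an end $[0,\infty)\times
Y$ or $(-\infty,0]\times Y$. Put $\tau=|t|$ on the end and $\tau=0$
elsewhere, and let $Z_T=\{\tau\le T\}$. Let $L^2_{k,-\delta}$ be the
completion of the compactly supported sections in the norm
$\sum_{j\le k}\|e^{-\delta\tau}\nabla^ju\|$. As in \cite[\S3.2]{s}, a
finite-energy monopole $\xi$ on $Z$ is \emph{regular} if
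$D_\xi:L^2_{2,-\delta}\to L^2_{1,-\delta}$ is onto for small $\delta>0$.
For such a monopole and any $\delta>0$,
\begin{equation}\tag{R}\label{eq:R}
  D_\xi^*\zeta=0\ \text{ weakly, and }\ e^{\delta\tau}\zeta\in L^2
  \qquad\Longrightarrow\qquad\zeta=0 .
\end{equation}
Indeed, we may take $\delta$ small. Pairing with $\zeta$ is then a
continuous functional on $L^2_{1,-\delta}$. It kills $D_\xi u$ for
compactly supported $u$, hence the whole image of $D_\xi$.

The following is the standard local description of the moduli space, which
gives the hypothesis of transversality its meaning. See
\cite[\S\S4.2--4.3]{n1}, and \cite{mmr} for the original theory for
instantons. (In \cite{n1} the linearization acts on sections which
converge exponentially to an element of $\Ker H_\eta$. The obstruction
space is the same in both settings: it consists of the exponentially
decaying solutions of $D_\xi^*\zeta=0$.)

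\begin{fact*}
The space $\M^*(Z)$ is a smooth manifold. Each point has a coordinate ball
which is represented by a smooth family of monopoles $\xi(x)$ on $Z$,
whose limits form a smooth family of monopoles $\eta(x)$ on $Y$. For some
$\kappa>0$, these satisfy
\begin{equation}\label{eq:decay}
  \bigl|\partial_x^\alpha\nabla^j\bigl(\xi(x)-\eta(x)\bigr)\bigr|
  \le C_{\alpha,j}\,e^{-\kappa\tau}
\end{equation}
on the end, for all $\alpha$ and $j$.
\end{fact*}

If $c\,d\tau$ is the time component of $\xi(x)$, then the gauge
transformation $\exp(-\int_\tau^\infty c)$, with its exponent extended
smoothly over the compact piece, removes this component and preserves
\eqref{eq:decay}. We therefore use only smooth representatives which are
temporal on the end. Two such representatives of one class differ by a
gauge transformation which is independent of $t$ on the end.

\section{The Gluing Theorem}

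\subsection{Joining the Cylindrical Ends}\label{sec:joining}

Let the ends of $X^+$ and $X^-$ be $[0,\infty)\times Y$ and
$(-\infty,0]\times Y$, respectively. For $\ell\ge2$, form $X_\ell$ from
$X^+_{2\ell}$ and $X^-_{2\ell}$ by identifying their cylindrical parts by
a translation. We call the overlap the \emph{neck} and parametrize it as
$[-\ell,\ell]\times Y$, with the compact piece of $X^+$ on the left. On
$X_\ell$ we put $\tau=\tau(t)=\ell-|t|$ on the neck and $\tau=0$
elsewhere. On the two halves $X^\pm_\ell$ this agrees with the function
$\tau$ of $X^\pm$.

Let $\xi^\pm$ represent a point of $\N$. Their limits are irreducible and
gauge equivalent, so exactly one gauge transformation on $Y$ carries one
to the other. We use it to identify the two Spin$^c$ structures over the
neck; after this, $\xi^+$ and $\xi^-$ have the same limit $\eta$. If the
limits already coincide under a given identification, as in \cite{s}, we
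recover that identification. In general $\M(X_\ell)$ denotes the disjoint
union of the moduli spaces over the isomorphism classes of Spin$^c$
structures.

\subsection{Splicing the Monopoles}\label{sec:splicing}

Fix a smooth function $\lambda(t)$ equal to $1$ for $t\le-1$ and to $0$
for $t\ge1$. Define
\[
  \tilde\xi_\ell=\lambda\xi^++(1-\lambda)\xi^-,\qquad
  D=D_{\tilde\xi_\ell},
\]
where $\tilde\xi_\ell=\xi^\pm$ on the compact piece of $X^\pm$. Suppose
that $\xi^\pm$ are replaced by other temporal representatives
$g_\pm\cdot\xi^\pm$. By the uniqueness just noted, $g_+$ and $g_-$ fit
together to give an isomorphism of the glued Spin$^c$ structures. As the
gauge action is affine, this isomorphism carries the old $\tilde\xi_\ell$
to the new one. We define the Sobolev norms on $X_\ell$ using the
connection in $\tilde\xi_\ell$, so that it preserves them too.

All our estimates will be local on $\N$. Fix $p_0\in\N$, and take families
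$\xi^\pm(x_\pm)$ as in Section~\ref{sec:rudiments}, centered at its two
components, with $\eta^+(0)=\eta^-(0)$. Near this irreducible point, the
Coulomb slice is a smooth local section of the quotient map by the gauge
group of $Y$ \cite[\S9]{km2}. Shrink the coordinate balls, and move all
the limits $\eta^\pm(x_\pm)$ into the slice by gauge transformations
$e^{c(x_\pm)}$ which are independent of $t$ on the ends. For
$p=(x_+,x_-)$ in a small neighborhood $V$ of $p_0$ in $\N$, the two limits
are then equal, and we call their common value $\eta=\eta(p)$. Thus the
glued Spin$^c$ structure is constant on $V$, and $\tilde\xi_\ell$ depends
smoothly on $p$. \emph{From now on, constants are independent of $\ell$
and of $p\in V$.}

List all the first partial derivatives of the two families
$\xi^\pm(x_\pm)$ as $v_1,\dots,v_m$, and the corresponding derivatives of
$\eta^\pm(x_\pm)$ as $h_1,\dots,h_m$. Each $v_i$ lives on one of $X^\pm$,
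is uniformly bounded, has no $dt$-component on the end, and satisfies
$D_{\xi^\pm}v_i=0$. By \eqref{eq:tangent}, transversality of the limiting
maps means that
\begin{equation}\tag{T}\label{eq:T}
  \Ker H_\eta=\Img G_\eta+\operatorname{span}(h_1,\dots,h_m).
\end{equation}
On the neck, the functions $\tau$ of $X^\pm$ equal $\ell\pm t$, and both
are at least $\tau(t)$. So \eqref{eq:decay} gives, on the whole neck,
\begin{equation}\label{eq:neck}
  |\xi^\pm-\eta|+|v_i-h_i|+|\nabla^j(\tilde\xi_\ell-\eta)|
  \le C_j\,e^{-\kappa\tau}.
\end{equation}

\begin{lemma}\label{lem:error}
$\|\SW(\tilde\xi_\ell)\|_3\le Ce^{-\kappa\ell}$.
\end{lemma}

\begin{proof}
The section $\SW(\tilde\xi_\ell)$ is supported in $[-1,1]\times Y$. There
it equals $D_\eta a+Q(a,a)$ with $a=\tilde\xi_\ell-\eta$, and
\eqref{eq:neck} applies with $\tau\ge\ell-1$.
\end{proof}

\subsection{Controlling the Kernel of the Hessian}

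The first lemma says that $D_\eta^*$ controls everything except the
pairings with the $h_i$. The second bounds those pairings.

\begin{lemma}\label{lem:cylinder}
After shrinking $V$, there is $\mu>0$ such that every compactly supported
$L^2_1$ section $\omega$ of $W$ over $\bbR\times Y$ satisfies
\[
  \mu\|\omega\|\le\|D_\eta^*\omega\|
  +\sum_{i=1}^m\bigl\|\ip{\omega(t)}{h_i}_Y\bigr\|_{L^2(dt)} .
\]
\end{lemma}

\begin{proof}
For a section $w$ of $W$ over $Y$, put
\[
  P_pw=\bigl(H_\eta w,\ G_\eta^*w,\ \ip{w}{h_1}_Y,\dots,
  \ip{w}{h_m}_Y\bigr).
\]
If $P_pw=0$, then $w$ belongs to the left side of \eqref{eq:T} and is
orthogonal to the right side, so $w=0$. Since $(H_\eta,G_\eta^*)$ has
injective symbol, the elliptic estimate and Rellich's lemma give
$\|P_{p_0}w\|_Y\ge2\mu\|w\|_Y$ for some $\mu>0$. The difference
$P_p-P_{p_0}$ involves no derivatives, and its $L^2$ operator norm tends
to zero as $p\to p_0$. Hence $\|P_pw\|_Y\ge\mu\|w\|_Y$ for $p$ near $p_0$.

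Apply this to $w=\omega(t)$, square, and integrate in $t$. The lemma
follows because, by \eqref{eq:cylinder},
\[
  \|D_\eta^*\omega\|^2=\|\dot\omega\|^2+\|H_\eta\omega\|^2
  +\|G_\eta^*\omega\|^2 .
\]
The cross term here is $-\int\frac{d}{dt}\ip{\omega}{H_\eta\omega}_Y\,dt=0$
for smooth $\omega$, and it vanishes in general by density.
\end{proof}

We now fix $\delta=\frac13\min(\kappa,\mu)$.

\begin{lemma}\label{lem:green}
For every smooth section $\zeta$ of the target bundle of $D$, every $i$
and every $t\in[-\ell,\ell]$,
\[
  |\ip{\zeta(t)}{h_i}_Y|\le C\Bigl(\sqrt\ell\,\|D^*\zeta\|
  +e^{-2\delta\tau(t)}\|e^{-\delta\tau}\zeta\|
  +e^{-3\delta\tau(t)}\|\zeta(t)\|_Y\Bigr).
\]
\end{lemma}

\begin{proof}
Suppose that $v=v_i$ lives on $X^+$; the other case is its mirror image.
Let $\Omega=X^+_{\ell+t}$ be the part of $X_\ell$ to the left of
$\{t\}\times Y$. The operator $D$ has the same symbol as $D_\eta$, so by
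\eqref{eq:cylinder} Green's formula reads
\[
  \ip{\zeta(t)}{v(t)}_Y=-\int_\Omega\ip{D^*\zeta}{v}
  +\int_\Omega\ip{\zeta}{Dv}.
\]
As $v$ is bounded and $\Omega$ has volume at most $C\ell$, the first
integral is bounded by $C\sqrt\ell\,\|D^*\zeta\|$.

Since $D_{\xi^+}v=0$, we have $Dv=2Q(\tilde\xi_\ell-\xi^+,v)$. In $\Omega$
this vanishes except on the slices $\{s\}\times Y$ with $-1\le s\le t$. On
those slices $\tau(s)\ge\tau(t)-1$, and $|Dv|\le Ce^{-3\delta\tau(s)}$ by
\eqref{eq:neck}. Therefore
$\|e^{\delta\tau}Dv\|_{L^2(\Omega)}\le Ce^{-2\delta\tau(t)}$, and the
second integral is bounded by
$Ce^{-2\delta\tau(t)}\|e^{-\delta\tau}\zeta\|$.

Finally, replacing $v(t)$ by $h_i$ changes the left side by at most
$Ce^{-3\delta\tau(t)}\|\zeta(t)\|_Y$, again by \eqref{eq:neck}.
\end{proof}

\subsection{Right-Inverting $D$}

\begin{prop}\label{prop:main}
After shrinking $V$, there is a constant $C$ such that
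$\|\zeta\|\le C\ell\,\|D^*\zeta\|$ for all large $\ell$, all $p\in V$ and
all smooth $\zeta$.
\end{prop}

\begin{proof}
For $n\ge1$, consider the Lipschitz function
$f_n=\min(\sinh\delta\tau,\,n)$ on $X_\ell$. It vanishes outside the open
neck. Since $\cosh x=\sinh x+e^{-x}$, it satisfies
\[
  f_n\le\min(n,e^{\delta\tau}),\qquad
  |\dot f_n|\le\delta(f_n+e^{-\delta\tau}),\qquad
  1\le f_n+e^{-\delta\tau}.
\]
We apply Lemma~\ref{lem:cylinder} to $\omega=f_n\zeta$. By
\eqref{eq:quadratic} and \eqref{eq:neck}, the difference $D_\eta^*-D^*$ is
a bundle map of size at most $Ce^{-3\delta\tau}$ on the neck. As
$D_\eta^*\omega=f_nD_\eta^*\zeta-\dot f_n\zeta$, we get
\[
  \|D_\eta^*\omega\|\le n\|D^*\zeta\|+\delta\|\omega\|
  +C\|e^{-\delta\tau}\zeta\|.
\]
Multiplying Lemma~\ref{lem:green} by $f_n$ and taking the $L^2$ norm over
$t\in[-\ell,\ell]$ gives
\[
  \bigl\|\ip{\omega(t)}{h_i}_Y\bigr\|_{L^2(dt)}
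  \le Cn\ell\,\|D^*\zeta\|+C\|e^{-\delta\tau}\zeta\|.
\]
Because $\delta<\mu$, the term $\delta\|\omega\|$ can be absorbed. We are
left with
\begin{equation}\label{eq:weighted}
  \|f_n\zeta\|\le C\bigl(n\ell\,\|D^*\zeta\|
  +\|e^{-\delta\tau}\zeta\|\bigr),
\end{equation}
where $C$ is also independent of $n$.

If the proposition is false, there are $p_n\to p_0$, $\ell_n\to\infty$ and
sections $\zeta_n$ over $X_{\ell_n}$ with $\|\zeta_n\|=1$ and
$\ell_n\|D^*\zeta_n\|\le n^{-2}$. By \eqref{eq:weighted}, the norms
$\|f_n\zeta_n\|$ are bounded, and
\begin{equation}\label{eq:mass}
  1\le\|f_n\zeta_n\|+\|e^{-\delta\tau}\zeta_n\|
  \le C/n+C\|e^{-\delta\tau}\zeta_n\|.
\end{equation}
On each fixed $X^\pm_T$ the coefficients of $D^*$ converge smoothly, and
the interior elliptic estimate bounds $\zeta_n$ in $L^2_1$. By Rellich's
lemma, a subsequence converges in $L^2(X^\pm_T)$, for every $T$, to
sections $\zeta^\pm$ over $X^\pm$. They satisfy $D^*_{\xi^\pm}\zeta^\pm=0$
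weakly, where $\xi^\pm$ are the monopoles at $p_0$. The bounds on
$\|\zeta_n\|$ and $\|f_n\zeta_n\|$ pass to the limit, so
$e^{\delta\tau}\zeta^\pm\in L^2$. By \eqref{eq:R}, $\zeta^\pm=0$. Along
the subsequence we therefore have
$\limsup\|e^{-\delta\tau}\zeta_n\|\le e^{-\delta T}$ for every $T$. This
contradicts \eqref{eq:mass}.
\end{proof}

The manifold $X_\ell$ is covered, with bounded overlap, by two fixed
compact sets and by translates of a fixed band in $\bbR\times Y$. On these
sets $\tilde\xi_\ell$ and its derivatives are uniformly bounded. Summing
the local elliptic and Sobolev multiplication estimates gives
\begin{equation}\label{eq:uniform}
  \|\zeta\|_5\le C\bigl(\|DD^*\zeta\|_3+\|\zeta\|\bigr),\qquad
  \|Q(u_1,u_2)\|_3\le C\|u_1\|_3\|u_2\|_3 .
\end{equation}

\begin{cor}\label{cor:R}
For large $\ell$ and all $p\in V$, the operator $DD^*$ is invertible, and
$R=D^*(DD^*)^{-1}$ is a right inverse of $D$ with
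$\|R\theta\|_4\le C\ell^2\|\theta\|_3$.
\end{cor}

\begin{proof}
The operator $DD^*$ is elliptic and self-adjoint on a closed manifold. By
Proposition~\ref{prop:main}, its eigenvalues are at least $(C\ell)^{-2}$.
So it is invertible, and \eqref{eq:uniform} gives
$\|(DD^*)^{-1}\theta\|_5\le C\ell^2\|\theta\|_3$.
\end{proof}

\subsection{Correcting the Spliced Configuration}

\begin{proof}[Proof of the Theorem]
The closure of $U$ is covered by finitely many neighborhoods $V$ as above.
The conditions which characterize $u$ do not mention $V$, and by
Section~\ref{sec:splicing} they are invariant under a change of
representatives. So it suffices to prove the theorem over one $V$; the
uniqueness of $u$ then shows that $[\xi_\ell]$ is well defined on $U$.

We have $DR=\mathrm I$, and $RD=\mathrm I$ on $\Img D^*$. By
\eqref{eq:quadratic}, a section $u\in L^2_3$ therefore lies in $\Img D^*$
and solves $\SW(\tilde\xi_\ell+u)=0$ if and only if it is a fixed point of
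\[
  F(u)=-R\bigl(\SW(\tilde\xi_\ell)+Q(u,u)\bigr).
\]
Lemma~\ref{lem:error}, Corollary~\ref{cor:R} and \eqref{eq:uniform} give
\[
  \|F(0)\|_3\le C\ell^2e^{-\kappa\ell},\qquad
  \|F(u_1)-F(u_2)\|_3\le C\ell^2\|u_1+u_2\|_3\|u_1-u_2\|_3 .
\]
Choose $L_0$ so large that, for $\ell\ge4L_0$, the corollary applies,
$2C/\ell\le\frac12$, and $C\ell^2e^{-\kappa\ell}\le\frac14\ell^{-3}$. Then
$F$ is a $\frac12$-contraction of the ball $\|u\|_3\le\ell^{-3}$ into
itself. Its unique fixed point satisfies $\|u\|_3\le2\|F(0)\|_3$. This is
the asserted estimate, and it places $u$ in the interior of the ball. For
$k\ge3$ the map $F$ takes $L^2_k$ to $L^2_{k+1}$, so $u$ is smooth.

For fixed $\ell$, the map $(p,u)\mapsto u-F(u)$ is smooth on
$V\times L^2_3$. Its derivative in $u$ at the fixed point is within
$\frac12$ of the identity. By the implicit function theorem and
uniqueness, $u$ depends smoothly on $p$, and hence so does $\xi_\ell$.

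Finally, $D_{\xi_\ell}R=\mathrm I+2Q(u,R\,\cdot)$, and the last term has
norm $O(1/\ell)$ on $L^2_3$. After increasing $L_0$, it follows that
$D_{\xi_\ell}$ is onto. Likewise, on $[-1,1]\times Y$ the spinor of
$\xi_\ell$ is exponentially close to the non-zero spinor of $\eta$, so
$\xi_\ell$ is irreducible. Thus $p\mapsto[\xi_\ell]$ is a smooth map into
the manifold of regular, irreducible points of $\M(X_\ell)$.
\end{proof}

\begin{rem}
As in \cite{s}, the derivative of the correction is exponentially small
too. Let a prime denote a partial derivative in $p$. The bundle map
$D'=2Q(\tilde\xi_\ell',\cdot)$ is uniformly bounded together with its
derivatives, so differentiating $R=D^*(DD^*)^{-1}$ shows that $R'$ has
norm at most $C\ell^4$ on $L^2_3$. By \eqref{eq:decay}, the proof of
Lemma~\ref{lem:error} also gives
$\|\SW(\tilde\xi_\ell)'\|_3\le Ce^{-\kappa\ell}$. Differentiating $u=F(u)$
now yields $\|u'\|_3\le C\ell^4e^{-\kappa\ell}$.
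\end{rem}

\begin{rem}\label{rem:breaking}
Gluing cannot be uniform on $\N$ when trajectories break. Suppose that
$([\xi_n^+],[\xi^-])\in\N$ have the limit $[\eta]$, while $\xi_n^+$
converges on compact sets to a monopole with a limit $[\eta_1]\ne[\eta]$.
Fix a large $\ell$ and let $n\to\infty$. On the middle slice of $X_\ell$,
the class of $\xi_n^+$ is then close to $[\eta_1]$, and that of $\xi^-$ is
close to $[\eta]$. So no configuration on $X_\ell$ is $C^0$-close, up to
gauge, both to $\xi_n^+$ on $X^+_\ell$ and to $\xi^-$ on $X^-_\ell$.
\end{rem}

\begin{thebibliography}{MMR}

\bibitem[A]{a}
S.~Agmon.
\emph{Lectures on exponential decay of solutions of second-order elliptic
equations}. Mathematical Notes 29, Princeton University Press, 1982.

\bibitem[APS]{aps}
M.~F. Atiyah, V.~K. Patodi, and I.~M. Singer.
Spectral asymmetry and Riemannian geometry. I.
\emph{Math. Proc. Cambridge Philos. Soc.}, 77:43--69, 1975.

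\bibitem[CLM]{clm}
S.~E. Cappell, R.~Lee, and E.~Y. Miller.
Self-adjoint elliptic operators and manifold decompositions. I. Low
eigenmodes and stretching.
\emph{Comm. Pure Appl. Math.}, 49:825--866, 1996.

\bibitem[C]{c}
W.~Chen.
A lower bound of the first eigenvalue of certain self-adjoint elliptic
operators on manifolds containing long necks.
\emph{Turkish J. Math.}, 21:93--98, 1997.

\bibitem[KM1]{km1}
P.~B. Kronheimer and T.~S. Mrowka.
The genus of embedded surfaces in the projective plane.
\emph{Math. Res. Lett.}, 1:797--808, 1994.

\bibitem[KM2]{km2}
P.~B. Kronheimer and T.~S. Mrowka.
\emph{Monopoles and three-manifolds}. Cambridge University Press, 2007.

\bibitem[La]{la}
T.~Langlais.
Analysis and spectral theory of neck-stretching problems.
arXiv:2301.03513.

\bibitem[Li]{lin}
F.~Lin.
A Morse-Bott approach to monopole Floer homology and the triangulation
conjecture. \emph{Mem. Amer. Math. Soc.}, 255, 2018. arXiv:1404.4561.

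\bibitem[MMR]{mmr}
J.~W. Morgan, T.~Mrowka, and D.~Ruberman.
\emph{The $L^2$-moduli space and a vanishing theorem for Donaldson
polynomial invariants}. International Press, 1994.

\bibitem[MST]{mst}
J.~W. Morgan, Z.~Szab\'o, and C.~H. Taubes.
A product formula for the Seiberg-Witten invariants and the generalized
Thom conjecture. \emph{J. Differential Geom.}, 44:706--788, 1996.

\bibitem[N1]{n1}
L.~I. Nicolaescu.
\emph{Notes on Seiberg-Witten theory}. Graduate Studies in Mathematics 28,
American Mathematical Society, 2000.

\bibitem[N2]{n2}
L.~I. Nicolaescu.
On the Cappell-Lee-Miller gluing theorem.
\emph{Pacific J. Math.}, 206:159--185, 2002. arXiv:math/9803154.

\bibitem[S]{s}
P.~Safari.
Gluing Seiberg-Witten monopoles.
\emph{Comm. Anal. Geom.}, 13:697--725, 2005. arXiv:math/0311329.

\bibitem[T]{t}
C.~H. Taubes.
Self-dual Yang-Mills connections on non-self-dual 4-manifolds.
\emph{J. Differential Geom.}, 17:139--170, 1982.

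\end{thebibliography}

\end{document}
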